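\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=32truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lifting austere and arid submanifolds]{Short proofs of the lifting theorems for \\ austere and arid submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morimoto proved that a submanifold of a sphere is austere exactly when its inverse image in the rotation group is, and exactly when its inverse image under the parallel transport map is. He also proved that arid submanifolds of symmetric spaces of compact type have arid inverse images. We give short proofs of both theorems. The first follows from one second order Taylor expansion, which serves for both inverse images. The second follows from a closed formula for the lift of an isometry.
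\end{abstract}

\maketitle

\section*{Introduction}

A submanifold $N$ of a Riemannian manifold $M$ is \emph{austere}, in the sense of Harvey and Lawson \cite{HL82}, if each of its shape operators $A_\xi$ satisfies
\begin{equation*}
\dim \operatorname{Ker}(A_\xi - \lambda) = \dim \operatorname{Ker}(A_\xi + \lambda)
\quad \text{for all } \lambda \in \mathbb{R}.
\end{equation*}
It is \emph{arid}, in the sense of Taketomi \cite{Tak18}, if whenever $p \in N$ and $0 \neq \xi \in T_p^\perp N$, some isometry $f$ of $M$ has the properties
\begin{equation*}
f(p) = p, \qquad f(N) = N, \qquad df(\xi) \neq \xi.
\end{equation*}
In finite dimensions either condition forces $N$ to be minimal.

Both definitions also make sense for Terng's \emph{proper Fredholm} (PF) submanifolds of Hilbert spaces \cite{Ter89}, whose shape operators are compact and self-adjoint. Terng and Thorbergsson \cite{TT95} constructed such submanifolds from a compact symmetric space $G/K$. They composed the projection $\pi: G \to G/K$ with the parallel transport map $\Phi: L^2([0,1], \mathfrak{g}) \to G$ and took inverse images under $\Phi_K = \pi \circ \Phi$. Morimoto asked whether the austere and arid properties survive this construction. His two main results \cite[Theorems 4.1 and 5.1]{M20} are:
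\begin{enumerate}
\item[(A)] \emph{If $G/K$ is a sphere and one of $N$, $\pi^{-1}(N)$, $\Phi_K^{-1}(N)$ is austere, then all three are austere.}
\item[(B)] \emph{If $G/K$ is of compact type and $N$ is arid, then $\pi^{-1}(N)$ and $\Phi_K^{-1}(N)$ are arid.}
\end{enumerate}

The proof of (A) in \cite{M20} begins with formulas for shape operators from \cite{M19}. It decomposes $\mathfrak{g}$ by means of $\operatorname{ad}(\xi)^2$ and $A_\xi$, expands in Fourier bases, and solves an infinite linear system using the partial fraction series of the cotangent. A separate formula handles $\pi^{-1}(N)$, and four implications are then checked. This calculation, which corrects one of Koike \cite{Koi02}, covers all curvature adapted submanifolds of compact symmetric spaces. The later results on austere orbits in \cite{M21, M22} rest on a refinement of it.

Our aim is to prove (A) and (B), with their original hypotheses, by shorter arguments (Theorems \ref{thm:austere} and \ref{thm:arid}). For (A), the Taylor expansion of $\Phi$ to second order gives the second fundamental form of $\Phi_K^{-1}(N)$, and its restriction to constant paths is that of $\pi^{-1}(N)$. From this one formula we find that the multiplicity of $\mu \neq 0$ as a principal curvature of the inverse image equals the multiplicity of
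\begin{equation*}
\mu - \frac{1}{4\mu} \quad (\text{for } \pi), \qquad\qquad \cot\frac{1}{\mu} \quad (\text{for } \Phi_K)
\end{equation*}
as a principal curvature of $N$, with a constant value at the poles of the cotangent. Both functions are odd and take every real value, so all the implications in (A) follow together.

The original proof of (B) is not long, and the gain there is smaller. We use the same isometries as \cite{M19, M20}, and we borrow from \cite{M20b} the idea of gauge transformations with values in the full isometry group. Writing the isometry in closed form at an arbitrary point removes the translation to a base point and the passage through an automorphism of $G$. Our proofs use no result of \cite{Koi02} or of Morimoto's papers.

Section \ref{sec:ptm} fixes notation and lifts isometries. Section \ref{sec:pc} finds the multiplicities of principal curvatures. Sections \ref{sec:austere} and \ref{sec:arid} prove (A) and (B).

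\section{The parallel transport map}\label{sec:ptm}

Let $G$ be a connected compact Lie group with a bi-invariant metric and Lie algebra $\mathfrak{g}$. Let $K$ be a symmetric subgroup, that is, an open subgroup of the fixed point group of an involutive automorphism. Give $M = G/K$ the metric for which $\pi: G \to M$ is a Riemannian submersion, and put $o := eK$, so that $\pi(a) = ao$. We write compact Lie groups as matrix groups.

For $u \in V_\mathfrak{g} := L^2([0,1], \mathfrak{g})$ let $E_u$ be the $H^1$-path in $G$ determined by
\begin{equation}\label{eq:ode}
E_u' = E_u u, \qquad E_u(0) = e.
\end{equation}
Put $\Phi(u) := E_u(1)$ and $\Phi_K := \pi \circ \Phi$. We identify $\mathfrak{g}$ with the constant paths in $V_\mathfrak{g}$; on these $\Phi$ is the exponential map. We take from \cite[Theorem 4.5 and Lemma 5.8]{TT95} the facts that $\Phi$ is a Riemannian submersion onto $G$ and that $\Phi_K^{-1}(N)$ is PF for every closed submanifold $N$ of $M$. Closedness plays no other role below.

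From now on
\begin{equation*}
\phi: \mathcal{M} \to M \quad \text{stands for either} \quad \pi: G \to M \quad \text{or} \quad \Phi_K: V_\mathfrak{g} \to M,
\end{equation*}
and $\tilde{N} := \phi^{-1}(N)$. Since $\phi$ is a Riemannian submersion, at each $p \in \tilde N$ we have $T_p \tilde{N} = (d\phi)^{-1}(T_{\phi(p)} N)$, and $d\phi$ maps $T_p^\perp \tilde{N}$ isometrically onto $T^\perp_{\phi(p)} N$.

Let $I(M)$ be the isometry group of $M$, and consider the condition
\begin{equation}\label{eq:cond}
\begin{gathered}
\text{$G$ is the identity component of $I(M)$, and} \\
\text{$\operatorname{Ad}(I(M))$ preserves the inner product of $\mathfrak{g}$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:lift}
Assume \eqref{eq:cond}. If $f \in I(M)$ and $p, q \in \mathcal{M}$ satisfy $f(\phi(p)) = \phi(q)$, then $\mathcal{M}$ has an isometry $F$ with $F(p) = q$ and $\phi \circ F = f \circ \phi$.
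\end{lem}

\begin{proof}
For $\phi = \pi$, the element $k := q^{-1} f p$ fixes $o$. The isometry $F(a) := f a k^{-1}$ of $I(M)$ sends $p$ to $q$, so it preserves the component $G$, and $F(a)o = fao$.

For $\phi = \Phi_K$, put
\begin{equation*}
g := E_q^{-1} f E_p, \qquad F(u) := g u g^{-1} - g' g^{-1}.
\end{equation*}
Then $g$ is an $H^1$-path in $I(M)$ with $g(0) = f$ and $g(1)o = o$, and $F$ is an affine isometry of $V_\mathfrak{g}$. The path $f E_u g^{-1}$ solves \eqref{eq:ode} with $F(u)$ in place of $u$, so $E_{F(u)} = f E_u g^{-1}$. Evaluating at $t = 1$ and applying both sides to $o$ gives $\phi \circ F = f \circ \phi$. Taking $u = p$ gives $E_{F(p)} = E_q$, that is, $F(p) = q$.
\end{proof}

\section{Principal curvatures over the sphere}\label{sec:pc}

In this section $M = S^l(r) \subset \mathbb{R}^{l+1}$ with $l \geq 1$, and $(G,K) = (SO(l+1), SO(l))$. The inner product of $\mathfrak{g}$ is $-\frac{r^2}{2} \operatorname{tr}(XY)$. This is the only one that gives radius $r$ and is invariant under $\operatorname{Ad}(G)$ and the involution, as required in \cite{M20}. Multiplying all metrics by one constant does not affect the austere property, so we take $r = 1$. Condition \eqref{eq:cond} holds because $I(M) = O(l+1)$.

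Let $N$ be a submanifold of $M$. Fix $p \in \tilde{N}$ and a unit vector $\xi \in T^\perp_{\phi(p)} N$. Write $A$ for the shape operator of $N$ in the direction $\xi$, and $\tilde{A}$ for that of $\tilde{N}$ in the direction of the horizontal lift $\tilde\xi \in T^\perp_p \tilde N$. By Lemma \ref{lem:lift}, after rotating $N$ we may assume that $p = e \in G$ or $p = 0 \in V_\mathfrak{g}$. In both cases $\phi(p) = o$ and the elements of $T_p \mathcal{M}$ are paths in $\mathfrak{g}$, constant ones if $\phi = \pi$. A bar denotes the integral of a path over $[0,1]$.

Put
\begin{equation*}
T := T_o N \ \subset \ W := \{o, \xi\}^\perp \ \subset \ \mathbb{R}^{l+1},
\end{equation*}
and let $w^\top$ be the projection of $w \in W$ to $T$. For $u \in \mathfrak{g}$ let $x$ and $y$ be the $W$-components of $u\xi$ and $uo$. They are the two columns of the off-diagonal block of $u$ with respect to $W \oplus W^\perp$. Let $z$ be the block diagonal part of $u$. Then $u \mapsto (x,y,z)$ is an isometry of $\mathfrak{g}$ onto $W \oplus W \oplus (\mathfrak{so}(W) \oplus \mathfrak{so}(W^\perp))$. We use the same coordinates for paths.

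\begin{lem}\label{lem:form}
A vector $u = (x,y,z) \in T_p \mathcal{M}$ is tangent to $\tilde{N}$ if and only if $\bar{y} \in T$ and $\bar{z} o = 0$. In that case
\begin{equation}\label{eq:form}
\langle \tilde{A} u, u \rangle
= \langle A \bar{y}, \bar{y} \rangle + 2 \iint_{0<s<t<1} \langle x(s), y(t) \rangle \, ds \, dt.
\end{equation}
\end{lem}

\begin{proof}
The geodesic of $\mathcal{M}$ with initial velocity $u$ is $\exp(\varepsilon u)$ in $G$ and $\varepsilon u$ in $V_\mathfrak{g}$. In both cases $\phi$ maps it to $c(\varepsilon) := \Phi(\varepsilon u) o$, and Picard iteration of \eqref{eq:ode} gives
\begin{equation*}
c(\varepsilon) = o + \varepsilon\, \bar{u} o + \varepsilon^2 \iint_{s<t} u(s) u(t) o \, ds \, dt + O(\varepsilon^3).
\end{equation*}
Thus $d\phi(u) = c'(0) = \bar{y} + \bar{z} o$ with $\bar z o \in W^\perp$, which proves the first assertion.

Choose a smooth function $h$ near $o$ in $\mathbb{R}^{l+1}$ that vanishes on $N$ and has gradient $\xi$ at $o$. Its gradient is a normal field along $N$, so $\langle Av, v \rangle = -\operatorname{Hess} h(v,v)$ for $v \in T$. In the same way $h \circ \phi$ vanishes on $\tilde{N}$ and has gradient $\tilde\xi$ at $p$, so for $u \in T_p \tilde N$
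\begin{align*}
\langle \tilde{A} u, u \rangle
&= -(h \circ c)''(0)
= -\operatorname{Hess} h(\bar{y}, \bar{y}) - \langle \xi, c''(0) \rangle \\
&= \langle A \bar{y}, \bar{y} \rangle + 2 \iint_{s<t} \langle u(s) \xi, u(t) o \rangle \, ds \, dt.
\end{align*}
Since $u(s)\xi \perp \xi$ and $u(t) o \perp o$, only the $W$-components contribute to the last integrand.
\end{proof}

Define the multiplicity functions
\begin{equation*}
m(\lambda) := \dim \operatorname{Ker}(A - \lambda), \qquad
\tilde{m}(\mu) := \dim \operatorname{Ker}(\tilde{A} - \mu).
\end{equation*}
We let the cotangent take the value $\infty = -\infty$ at its poles, and we set $m(\infty) := \dim (W \ominus T)$, which is the codimension of $N$ minus one.

\begin{prop}\label{prop:mult}
For every real $\mu \neq 0$,
\begin{equation*}
\tilde{m}(\mu) =
\begin{cases}
m\bigl(\mu - \frac{1}{4\mu}\bigr) & \text{if } \phi = \pi, \\[1mm]
m\bigl(\cot \frac{1}{\mu}\bigr) & \text{if } \phi = \Phi_K.
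\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{lem:form}, $T_p \tilde{N}$ is the orthogonal sum of $\{(x,y,0) \mid \bar{y} \in T\}$ and a space of vectors $(0,0,z)$ on which $\tilde{A}$ vanishes. So we may discard $z$.

Let $\phi = \pi$. Then \eqref{eq:form} is the form $\langle Ay, y \rangle + \langle x, y \rangle$ on $W \oplus T$, and hence $\tilde{A}(x,y) = (\frac12 y, \, Ay + \frac12 x^\top)$. This equals $\mu (x,y)$ exactly when $x = \frac{1}{2\mu} y$ and $Ay = (\mu - \frac{1}{4\mu}) y$.

Let $\phi = \Phi_K$. Polarizing \eqref{eq:form} gives
\begin{equation*}
\langle \tilde{A}(x,y), (x_1,y_1) \rangle
= \int_0^1 \Bigl( \Bigl\langle \int_t^1 y, \ x_1(t) \Bigr\rangle
+ \Bigl\langle A\bar{y} + \int_0^t x, \ y_1(t) \Bigr\rangle \Bigr) dt.
\end{equation*}
Here $x_1$ is arbitrary, and $y_1$ is any path orthogonal to the constants in $W \ominus T$. Therefore a pair $(x,y)$ with $\bar{y} \in T$ lies in $\operatorname{Ker}(\tilde{A} - \mu)$ exactly when
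\begin{equation*}
\mu x(t) = \int_t^1 y, \qquad \mu y(t) = A\bar{y} + \int_0^t x + n
\end{equation*}
for some constant $n \in W \ominus T$. These equations force $x$ and $y$ to be $C^1$ and give $\bar{y} = \mu x(0)$. Together with $\bar y \in T$ they are thus equivalent to
\begin{equation}\label{eq:bvp}
\mu x' = -y, \quad \mu y' = x, \quad x(1) = 0, \qquad x(0) \in T, \quad Ax(0) = y(0)^\top.
\end{equation}
The solutions of the first three conditions are
\begin{equation*}
x(t) = \sin\Bigl(\frac{1-t}{\mu}\Bigr) w, \qquad y(t) = \cos\Bigl(\frac{1-t}{\mu}\Bigr) w \qquad (w \in W).
\end{equation*}
If $\sin \frac1\mu \neq 0$, the last two conditions say that $w \in T$ and $Aw = (\cot \frac1\mu) w$. If $\sin \frac1\mu = 0$, they say that $w^\top = 0$.
\end{proof}

\begin{rem}\label{rem:focal}
The values in Proposition \ref{prop:mult} are known: they are the spherical case of the formulas in \cite{Koi02} and \cite[Section 3]{M20}. Also, \eqref{eq:bvp} is the boundary value problem for Jacobi fields that defines focal points. This reflects a general fact, recorded by Heintze, Liu and Olmos \cite[Section 6]{HLO06} (see also \cite{TT95}): for any $G/K$, a number $\mu \neq 0$ is a principal curvature of $\Phi_K^{-1}(N)$ in the direction $\tilde\xi$ if and only if $\xi/\mu$ is a critical point of the normal exponential map of $N$, and the multiplicities agree. That fact concerns the flat space $V_\mathfrak{g}$ and does not give the formula for $\pi$. We use it only in Example \ref{ex:torus}.
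\end{rem}

\section{The austere property}\label{sec:austere}

We can now prove (A).

\begin{thm}[{\cite[Theorem 4.1]{M20}}]\label{thm:austere}
Let $l \geq 1$, $r > 0$ and $(G,K) = (SO(l+1), SO(l))$. For a closed submanifold $N$ of $S^l(r) = G/K$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $N$ is austere in $S^l(r)$;
\item[(ii)] $\pi^{-1}(N)$ is austere in $G$;
\item[(iii)] the PF submanifold $\Phi_K^{-1}(N)$ is austere in $V_\mathfrak{g}$.
\end{enumerate}
\end{thm}

\begin{proof}
For either choice of $\phi$, the unit normal vectors of $\tilde{N}$ are the horizontal lifts of those of $N$. For each such pair of vectors, Proposition \ref{prop:mult} gives $\tilde{m} = m \circ \rho$ on $\mathbb{R} \setminus \{0\}$, where $\rho$ is odd and takes every real value. Hence $\tilde{m}$ is an even function if and only if $m$ is. So $\tilde N$ is austere if and only if $N$ is.
\end{proof}

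Question A of \cite{M20} asks whether (i) implies (iii) for other symmetric spaces as well. The following example, which is independent of our proofs, shows that it need not.

\begin{example}\label{ex:torus}
Let $N = \{|z_0| = |z_1| = |z_2|\}$ be the Clifford torus in $G/K = \mathbb{C}P^2$. It is a minimal surface, hence austere. It is also the orbit through $b = [1:1:1]$ of the diagonal torus, which acts freely on it modulo scalars and whose orbits all meet the totally geodesic $\mathbb{R}P^2$ orthogonally. Scale $\mathbb{R}P^2$ to have curvature $1$. The normal exponential map of $N$ is $(\tau, \eta) \mapsto \tau \exp_b \eta$, where $\tau$ lies in the torus and $\eta \in T_b \mathbb{R}P^2$. For $|\eta| < \pi$ it is therefore singular exactly when the orbit of $\exp_b \eta$ has dimension less than $2$, that is, when a coordinate of $\exp_b \eta$ vanishes.

The points $[1:1:0]$ and $[1:1:4]$ lie on one real line through $b$, on opposite sides of $b$, both at distance $d = \arccos \sqrt{2/3}$. So they are $\exp_b(d\xi)$ and $\exp_b(-d\xi)$ for a unit normal vector $\xi$. By Remark \ref{rem:focal}, $1/d$ is a principal curvature of $\Phi_K^{-1}(N)$ in the direction $\tilde\xi$ and $-1/d$ is not. Thus $\Phi_K^{-1}(N)$ is not austere.
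\end{example}

\section{The arid property}\label{sec:arid}

Finally we deduce (B) from Lemma \ref{lem:lift}.

\begin{thm}[{\cite[Theorem 5.1]{M20}}]\label{thm:arid}
Suppose that $G$ is connected, compact and semisimple, that its metric is given by a negative multiple of the Killing form, and that $K$ is a symmetric subgroup for which $G$ acts effectively on $M = G/K$. If $N$ is an arid submanifold of $M$, then
\begin{enumerate}
\item[(i)] $\pi^{-1}(N)$ is arid in $G$;
\item[(ii)] $\Phi_K^{-1}(N)$, which is PF when $N$ is closed, is arid in $V_\mathfrak{g}$.
\end{enumerate}
\end{thm}

\begin{proof}
As in \cite{M20} we use the classical fact that, for a Riemannian symmetric pair $(G,K)$ with $G$ semisimple and acting effectively, $G$ is the identity component of $I(G/K)$ \cite[Chapter V, Theorem 4.1]{Hel01}. Automorphisms of $\mathfrak{g}$ preserve the Killing form, so \eqref{eq:cond} holds.

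For either choice of $\phi$, let $X$ be a nonzero normal vector of $\tilde{N}$ at $p$. Then $\xi := d\phi(X)$ is a nonzero normal vector of $N$, so some $f \in I(M)$ fixes $\phi(p)$, preserves $N$ and satisfies $df(\xi) \neq \xi$. Let $F$ be the isometry given by Lemma \ref{lem:lift} with $q = p$. It fixes $p$, and $\phi \circ F = f \circ \phi$ gives $F(\tilde{N}) = \tilde{N}$ and
\begin{equation*}
d\phi(dF(X)) = df(\xi) \neq \xi = d\phi(X).
\end{equation*}
Hence $dF(X) \neq X$.
\end{proof}

\end{document}
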